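\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\a}{\bm a}
\renewcommand{\b}{\bm b}
\newcommand{\g}{\bm g}
\newcommand{\R}{\mathbb R}
\newcommand{\de}{\,\mathrm d}
\newcommand{\e}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\dive}{div}

\title[A short proof of regularity for Fokker--Planck equations]
{A short proof of the regularity theorem for the Fokker--Planck equation
with rough drift and Sobolev diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonicatto, Ciampa and Crippa proved that distributional solutions in
$L^\infty_tL^q_x$ of a uniformly elliptic Fokker--Planck equation, with drift
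in $L^2_tL^p_x$ and diffusion in $L^2_tW^{1,p}_x$, belong to
$L^2_tH^1_{x,\loc}$ if $1/p+1/q\le1/2$ and two divergence bounds hold. We give
a self-contained proof of about one page. It keeps the whole mollification
error inside the flux, where H\"older's inequality bounds it in $L^2$. No
convergence of commutators and no negative Sobolev norm is involved, and both
divergence bounds turn out to be unnecessary. As applications, we recover the
global regularity and uniqueness results of the same authors for distributional
solutions, without their divergence and growth conditions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
We study the Sobolev regularity of solutions to the Cauchy problem
\begin{equation}\label{eq:fp}\tag{FP}
\begin{cases}
\partial_tu+\dive(\b u)-\frac12\sum_{i,j}\partial_{ij}(a_{ij}u)=0
 &\text{in }(0,T)\times\R^d,\\
u|_{t=0}=u_0&\text{in }\R^d.
\end{cases}
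\end{equation}
The data are a time $0<T<\infty$, a drift $\b:(0,T)\times\R^d\to\R^d$, a
diffusion matrix $\a=(a_{ij}):(0,T)\times\R^d\to\R^{d\times d}$ and a function
$u_0$. If $\a=\bm\sigma\bm\sigma^T$, this Fokker--Planck equation governs the
law of the process $\mathrm dX_t=\b\de t+\bm\sigma\de W_t$. Its theory for
irregular coefficients was developed, among others, by Figalli \cite{F} and by
Le Bris and Lions \cite{LBL}; see also the monograph \cite{BKRS}. Here $u$ may
change sign, and $\a$ need not be symmetric or bounded.

\subsection{Notions of solution}
Set $L\varphi:=\b\cdot\nabla\varphi+\frac12\sum_{i,j}a_{ij}\partial_{ij}\varphi$.
The subscript ``loc'' always refers to the space variable alone. Given
$u_0\in L^1_\loc$, we call $u$ a \emph{distributional solution} of
\eqref{eq:fp} if $u,\b u,\a u\in L^1_tL^1_{x,\loc}$ and
\begin{equation}\label{eq:weak}
\int_0^T\!\!\int_{\R^d}u\,(\partial_t\varphi+L\varphi)\de x\de t
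+\int_{\R^d}u_0\,\varphi(0,\cdot)\de x=0
\end{equation}
for all $\varphi\in C_c^\infty([0,T)\times\R^d)$. As in \cite{BCC}, such a
solution is \emph{parabolic} if it belongs to $L^\infty_tL^2_x\cap L^2_tH^1_x$.
Energy methods are available for parabolic solutions, whereas distributional
solutions can be non-unique even for the Laplacian and a divergence-free drift
\cite{MS}. One therefore wants to know when a distributional solution has a
square integrable gradient. We work in the following setting.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\begin{center}\textbf{Assumptions}\end{center}
\begin{enumerate}[label={\rm(H\arabic*)}]
\item\label{H1} $\b\in L^2((0,T);L^p_\loc(\R^d))$ and
$\a\in L^2((0,T);W^{1,p}_\loc(\R^d))$.
\item\label{H2} For some $\alpha>0$, one has
$\a(t,x)\xi\cdot\xi\ge\alpha|\xi|^2$ for a.e.\ $(t,x)$ and all $\xi\in\R^d$.
\end{enumerate}
\end{minipage}}
\medskip

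\subsection{Regularity of distributional solutions and its consequences}
Our aim is a short proof of the following statement.

\begin{thm}\label{thm:main}
Let $p,q\in[1,\infty]$ satisfy $1/p+1/q\le1/2$, and assume \ref{H1} and
\ref{H2}. If $u\in L^\infty((0,T);L^q_\loc(\R^d))$ is a distributional solution
of \eqref{eq:fp} with $u_0\in L^2_\loc(\R^d)$, then
$u\in L^2((0,T);H^1_\loc(\R^d))$.
\end{thm}

This contains the Regularity Theorem of Bonicatto, Ciampa and Crippa
\cite[Theorem 1.2]{BCC}, which extended their result \cite{BCC2} for constant
diffusion. In \cite{BCC} the integrability assumptions are global, the
definition of solution includes $u_0\in L^q$, and it is further required that
\begin{equation}\label{eq:extra}
\dive\a\in L^\infty_{t,x},\qquad(\dive\tilde\b)^-\in L^1_tL^\infty_x,
\end{equation}
where $(\dive\a)_i:=\sum_j\partial_ja_{ij}$ and
$\tilde\b:=\b-\frac12\dive\a$. The local formulation matters when $p<\infty$,
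since a uniformly elliptic matrix cannot lie in $L^p(\R^d)$.

The proof in \cite{BCC} regards the mollified solution $u^\delta$ as an
approximate solution of the full equation, with two commutators as errors. We
retain only the principal part and write
\[
2\partial_tu^\delta=\dive(\a\nabla u^\delta+\g^\delta).
\]
The remainder $\g^\delta$ is not small, but it is bounded in
$L^2_tL^2_{x,\loc}$, and Caccioppoli's inequality needs nothing more.

The tools are classical. Proving regularity by mollification and an energy
estimate goes back to Friedrichs \cite{Fr}, and our bound on $\g^\delta$ is the
elementary boundedness part of the commutator lemma of Friedrichs and
DiPerna--Lions \cite[Lemma II.1]{DPL}. Freezing $\a$ under the convolution
while leaving the product $\b u$ intact is a device from the entropy estimates
of Bogachev, Krylov, R\"ockner and Shaposhnikov \cite{BKR,BRS}, which concern
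probability solutions and Lipschitz diffusions. For locally bounded stationary
solutions, Lee \cite{Lee} obtains $H^1_\loc$ regularity without a condition on
$\dive\b$ by a different method, based on resolvents and $W^{2,p}$ theory for
VMO coefficients. Subsection \ref{ss:comparison} compares our proof with that
of \cite{BCC}.

The same estimates give three global results. They correspond, in this order,
to Theorems 1.5, 1.3 and 1.4 of \cite{BCC}.

\begin{thm}\label{thm:global}
Let $1/p+1/q\le1/2$. Assume \ref{H1}, \ref{H2} and
\begin{equation}\label{eq:global}
\b,\ \nabla\a\in L^2((0,T);L^p(\R^d)).
\end{equation}
Then every distributional solution $u\in L^\infty((0,T);L^2\cap L^q(\R^d))$ of
\eqref{eq:fp} is parabolic.
\end{thm}

\begin{thm}\label{thm:lip}
Assume \ref{H2}, and let $\a,\nabla\a,\b\in L^\infty((0,T)\times\R^d)$ and
$u_0\in L^2(\R^d)$. Then \eqref{eq:fp} has at most one distributional solution
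$u\in L^2((0,T)\times\R^d)$. Such a solution is parabolic, and
$\partial_tu\in L^2((0,T);H^{-1}(\R^d))$.
\end{thm}

\begin{thm}\label{thm:unique}
Let $1/p+1/q\le1/2$, and assume \ref{H1}, \ref{H2} and \eqref{eq:global}. For
each initial datum, \eqref{eq:fp} has at most one distributional solution in
$L^\infty((0,T);L^q(\R^d))$.
\end{thm}

None of these requires \eqref{eq:extra} or a separate growth condition. The
restriction $2<q\le2d/(d-2)$ of \cite[Theorem 1.5]{BCC} and the restrictions
$q>2$, $u_0\in L^\infty$ of \cite[Theorem 1.4]{BCC} are also removed. We
neither use nor revisit \cite[Theorem 1.1]{BCC}, which concerns parabolic
solutions for diffusions without Sobolev regularity.

\subsection{Plan of the paper}
Section \ref{s:flux} bounds $\g^\delta$ and Section \ref{s:reg} proves Theorem
\ref{thm:main}. Section \ref{s:ext} contains the applications and is not needed
for the main theorem.

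From now on repeated indices are summed. We write $|\cdot|$ for the Euclidean
norm of vectors and tensors, $B_R$ for the ball of radius $R$ about the origin,
and $\jx:=(1+|x|^2)^{1/2}$. Constants $C$ depend only on $d$ and on the fixed
mollifier and cut-off profiles.

\section{An estimate on the mollified flux}\label{s:flux}
Fix $0\le\rho\in C_c^\infty(B_1)$ with $\int\rho=1$. For $0<\delta\le1$ let
$\rho^\delta:=\delta^{-d}\rho(\cdot/\delta)$, and write
$f^\delta:=f*\rho^\delta$ for the convolution in space. Define the vector field
$\g^\delta$ by
\begin{equation}\label{eq:g}
g_i^\delta:=\partial_j(a_{ij}u)^\delta-a_{ij}\partial_ju^\delta-2(b_iu)^\delta .
\end{equation}
Time is only a parameter in this section.

\begin{lem}\label{lem:g}
Let $1/p+1/q=1/2$, $\a\in W^{1,p}_\loc$, $\b\in L^p_\loc$ and $u\in L^q_\loc$.
Then, for all $R>0$,
\[
\|\g^\delta\|_{L^2(B_R)}\le
C\big(\|\nabla\a\|_{L^p(B_{R+1})}+\|\b\|_{L^p(B_{R+1})}\big)\|u\|_{L^q(B_{R+1})}.
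\]
\end{lem}

\begin{proof}
Letting the derivatives in \eqref{eq:g} fall on the kernel, we find
\begin{equation}\label{eq:gz}
g_i^\delta(x)=\int_{B_1}\Big[\frac{a_{ij}(x-\delta z)-a_{ij}(x)}{\delta}\,
\partial_j\rho(z)-2b_i(x-\delta z)\rho(z)\Big]u(x-\delta z)\de z .
\end{equation}
For each $z\in B_1$, the difference quotient of $\a$ has $L^p(B_R)$ norm at
most $\|\nabla\a\|_{L^p(B_{R+1})}$. Apply Minkowski's inequality in $z$ and
H\"older's inequality in $x$.
\end{proof}

\section{The Regularity Theorem}\label{s:reg}

\subsection{Local regularity}
\begin{proof}[Proof of Theorem \ref{thm:main}]
The hypotheses are local, so we may lower $q$ and assume $1/p+1/q=1/2$.
Choosing $\varphi(t,y)=\chi(t)\rho^\delta(x-y)$ in \eqref{eq:weak}, with
$\chi\in C_c^\infty([0,T))$, gives
\begin{equation}\label{eq:moll}
2\partial_tu^\delta=\partial_{ij}(a_{ij}u)^\delta-2\partial_i(b_iu)^\delta
=\dive(\a\nabla u^\delta+\g^\delta),\qquad u^\delta(0)=u_0^\delta .
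\end{equation}
The middle expression lies in $L^1((0,T);C^1(\overline{B_R}))$ for every $R$.
Thus $u^\delta$ has a representative which is absolutely continuous from
$[0,T]$ to $C^1(\overline{B_R})$, and the chain rule applies to it.

Let $\eta\in C_c^\infty(\R^d)$ and put
\[
X:=\eta\nabla u^\delta,\qquad Y:=2u^\delta\nabla\eta,\qquad
Z:=\eta\g^\delta,\qquad S:=|Z|+|\a||Y| .
\]
Testing \eqref{eq:moll} with $\eta^2u^\delta$, whose gradient is $\eta(X+Y)$,
yields
\[
\frac{\mathrm d}{\mathrm dt}\int_{\R^d}\eta^2|u^\delta|^2\de x
=-\int_{\R^d}(\a X+Z)\cdot(X+Y)\de x .
\]
By \ref{H2} we have $|\a|\ge\alpha$, so $|Z||Y|\le S^2/(4\alpha)$. Hence, by
\ref{H2} and Young's inequality,
\[
(\a X+Z)\cdot(X+Y)\ge\alpha|X|^2-S|X|-|Z||Y|
\ge\frac\alpha2|X|^2-\frac{S^2}{\alpha}.
\]
Integrating in time, we obtain for all $t\in[0,T]$
\begin{multline}\label{eq:energy}
\int_{\R^d}\eta^2|u^\delta(t)|^2\de x
+\frac\alpha2\int_0^t\!\!\int_{\R^d}\eta^2|\nabla u^\delta|^2\de x\de s\\
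\le\int_{\R^d}\eta^2|u_0^\delta|^2\de x
+\frac1\alpha\int_0^t\!\!\int_{\R^d}
\big(|\eta||\g^\delta|+2|\nabla\eta||\a u^\delta|\big)^2\de x\de s .
\end{multline}
The right-hand side is bounded uniformly in $\delta$. Indeed, $u_0^\delta$ is
bounded in $L^2_\loc$, while $\g^\delta$ and $\a u^\delta$ are bounded in
$L^2_tL^2_{x,\loc}$, by Lemma \ref{lem:g} and by H\"older's inequality
respectively. Taking $\eta=1$ on $B_R$, we see that $\nabla u^\delta$ is
bounded in $L^2((0,T)\times B_R)$. Since $u^\delta\to u$ in
$L^2((0,T)\times B_R)$, weak compactness gives $u\in L^2((0,T);H^1(B_R))$ for
every $R$.
\end{proof}

\subsection{Comparison with \texorpdfstring{\cite{BCC}}{the original proof}}
\label{ss:comparison}
The original proof uses the two commutators
\[
r^\delta=\dive\big(\b u^\delta-(\b u)^\delta\big),\qquad
s^\delta=\partial_{ij}\big((a_{ij}u)^\delta-a_{ij}u^\delta\big).
\]
They are related to our remainder by
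\[
\dive\g^\delta=s^\delta+2r^\delta-2\dive(\tilde\b u^\delta).
\]
In \cite{BCC} each of the three terms on the right has its own argument. Lemmas
2.4 and 2.6 there treat the convergence of $r^\delta$ and $s^\delta$ to zero in
$L^2_tH^{-1}_{x,\loc}$, from which uniform bounds are then deduced. For
$s^\delta$ this means computing the limit of the difference quotient in
\eqref{eq:gz} and finding a cancellation. The transport term is integrated by
parts until the derivative reaches $\tilde\b$, and the cut-off term of the
diffusion is handled in the same way. This is where \eqref{eq:extra} enters,
and it leaves six terms to be estimated in the energy inequality.

The sum of the three terms is easier to handle than the terms separately. It is
the divergence of the single function \eqref{eq:gz}, which is absorbed
pointwise. The drift commutator, the limit computations, the negative norms and
the additional integrations by parts all disappear, and \eqref{eq:extra}
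disappears with them.

\section{Extensions under global assumptions}\label{s:ext}
Fix $\eta_1\in C_c^\infty(B_2)$ with $0\le\eta_1\le1$ and $\eta_1=1$ on $B_1$.
For $R\ge1$ the function $\eta_R:=\eta_1(\cdot/R)$ satisfies
\begin{equation}\label{eq:cutoff}
\jx|\nabla\eta_R|+\jx^2|\nabla^2\eta_R|\le C\,\mathbf 1_{\{|x|\ge R\}} .
\end{equation}
No growth condition has to be imposed, because \ref{H1} and \eqref{eq:global}
already imply
\begin{equation}\label{eq:growth}
|\a|+|\b|\le h(t,x)+\kappa(t)\jx,\qquad
0\le h\in L^2_tL^p_x,\quad 0\le\kappa\in L^2(0,T).
\end{equation}
To see this, note that for a.e.\ $t$
\begin{gather*}
\|\a-\a*\rho\|_{L^p}\le\|\nabla\a\|_{L^p},\qquad
\|\nabla(\a*\rho)\|_{L^\infty}\le C\|\nabla\a\|_{L^p},\\
|(\a*\rho)(0)|\le C\|\a\|_{L^p(B_1)} .
\end{gather*}
So we may take $h:=|\a-\a*\rho|+|\b|$ and
$\kappa:=C(\|\a\|_{L^p(B_1)}+\|\nabla\a\|_{L^p})$.

\subsection{Global regularity}
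\begin{proof}[Proof of Theorem \ref{thm:global}]
By interpolation we may lower $q$ so that $1/p+1/q=1/2$. Since $u^\delta$ is
continuous on $[0,T]\times\R^d$, Fatou's lemma gives
$\|u_0^\delta\|_{L^2}\le\|u\|_{L^\infty_tL^2_x}$, and so $u_0\in L^2$. Take
$\eta=\eta_R$ in \eqref{eq:energy}. By \eqref{eq:cutoff} and \eqref{eq:growth},
\[
|\nabla\eta_R||\a u^\delta|\le C(h+\kappa)|u^\delta|\,\mathbf 1_{\{|x|\ge R\}} .
\]
This tends to $0$ in $L^2_{t,x}$ as $R\to\infty$, because
$(h+\kappa)u^\delta\in L^2_{t,x}$. We use Lemma \ref{lem:g}, let $R\to\infty$,
and then let $\delta\to0$. It follows that $\nabla u\in L^2_{t,x}$ and that,
for a.e.\ $t$,
\begin{multline}\label{eq:energyglobal}
\|u(t)\|_{L^2}^2+\frac\alpha2\int_0^t\|\nabla u\|_{L^2}^2\de s\\
\le\|u_0\|_{L^2}^2+\frac C\alpha\int_0^t
\big(\|\nabla\a\|_{L^p}+\|\b\|_{L^p}\big)^2\|u\|_{L^q}^2\de s .
\end{multline}
In particular $u$ is parabolic.
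\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lip}]
The derivation of \eqref{eq:energy} did not use the boundedness of $u$ in time,
so it applies here. Since $\a u^\delta\in L^2_{t,x}$, the same two limits give
\eqref{eq:energyglobal} with $p=\infty$ and $q=2$. Thus $u$ is parabolic, and
\[
\partial_tu=\dive\big(\tfrac12\a\nabla u-\tilde\b u\big)\in L^2_tH^{-1}_x .
\]
Uniqueness follows from \eqref{eq:energyglobal} and Gronwall's lemma, applied
to the difference of two solutions.
\end{proof}

\subsection{Uniqueness}
For $q>2$ the estimate \eqref{eq:energyglobal} does not close, and we use an
inequality of Kato type \cite{K} instead. That an $L^1$ argument can dispense
with the divergence of a square integrable drift is known; see Porretta
\cite{P} for constant diffusion.

\begin{lem}\label{lem:kato}
In the setting of Theorem \ref{thm:main}, let $u_0=0$. Let
$0\le\phi\in W^{1,1}((0,T);C^2_b(\R^d))$ vanish for $x$ outside a fixed ball.
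Then, for a.e.\ $t$,
\[
\int_{\R^d}|u(t)|\phi(t)\de x\le
\int_0^t\!\!\int_{\R^d}|u|(\partial_t\phi+L\phi)\de x\de s .
\]
\end{lem}

\begin{proof}
Again assume $1/p+1/q=1/2$. We first show that
\begin{equation}\label{eq:glimit}
\g^\delta\to-2\tilde\b u\quad\text{in }L^2_tL^2_{x,\loc}.
\end{equation}
For a.e.\ $t$ and every $z$, the bracket in \eqref{eq:gz} tends to
$-(z\cdot\nabla a_{ij})\partial_j\rho(z)-2b_i\rho(z)$ in $L^p_\loc$, and
$u(\cdot-\delta z)\to u$ in $L^q_\loc$. If one exponent is infinite, that
factor instead stays locally bounded and converges locally in measure, and the
other exponent is $2$. In all cases the product converges in $L^2_\loc$. The
bounds in the proof of Lemma \ref{lem:g} allow dominated convergence in $z$ and
$t$. Since $\int z\,\partial_j\rho(z)\de z=-e_j$, we obtain \eqref{eq:glimit}.

Let $\beta(r):=(r^2+\e^2)^{1/2}$ and test \eqref{eq:moll} with
$\beta'(u^\delta)\phi$. We have $\beta''\ge0$ and, by \ref{H2},
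$(\a\xi+\g^\delta)\cdot\xi\ge-|\g^\delta|^2/(4\alpha)$ for all $\xi$. Therefore
\begin{multline*}
\frac{\mathrm d}{\mathrm dt}\int_{\R^d}\beta(u^\delta)\phi\de x\le
\int_{\R^d}\Big[\beta(u^\delta)\partial_t\phi
+\frac{1}{8\alpha}\beta''(u^\delta)|\g^\delta|^2\phi\\
-\frac12\beta'(u^\delta)(\a\nabla u^\delta+\g^\delta)\cdot\nabla\phi\Big]\de x .
\end{multline*}
Integrate over $(0,t)$ and let $\delta\to0$. The functions $\beta'$ and
$\beta''$ are bounded and continuous, and $\a\nabla u^\delta\to\a\nabla u$ in
$L^1_tL^1_{x,\loc}$ by Theorem \ref{thm:main}. Together with \eqref{eq:glimit},
this allows us to replace $u^\delta$ by $u$ and $\g^\delta$ by $-2\tilde\b u$.

Now let $\e\to0$. The initial term $\e\int\phi(0)\de x$ vanishes. So does the
term with $\beta''$, because $r^2\beta''(r)\le\e$ and
$\tilde\b\in L^2_tL^2_{x,\loc}$. We are left with
\[
\int_{\R^d}|u(t)|\phi(t)\de x\le\int_0^t\!\!\int_{\R^d}\Big[|u|\partial_t\phi
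+\Big(\tilde\b|u|-\frac12\a\nabla|u|\Big)\cdot\nabla\phi\Big]\de x\de s .
\]
For a.e.\ time both $\a$ and $|u|$ are in $H^1_\loc$, so the vector in
parentheses equals $\b|u|-\frac12\dive(\a|u|)$. An integration by parts
finishes the proof.
\end{proof}

It remains to choose a weight, as in the Lyapunov function method for
uniqueness \cite[Chapter 9]{BKRS}.

\begin{proof}[Proof of Theorem \ref{thm:unique}]
By linearity we may assume $u_0=0$. With $h,\kappa$ as in \eqref{eq:growth},
set
\[
m_1:=h\,\mathbf 1_{\{h>\|h(t)\|_{L^p}\}},\qquad
m_2(t):=\kappa(t)+\|h(t)\|_{L^p}.
\]
For a.e.\ $t$ the set $\{m_1(t,\cdot)\ne0\}$ has measure at most $1$, and the
conjugate exponent of $q$ satisfies $q'\le2\le p$. Hence
\begin{equation}\label{eq:m}
\frac{|\b|}{\jx}+\frac{|\a|}{\jx^2}\le m_1+m_2,\qquad
m_1\in L^1_tL^{q'}_x,\quad m_2\in L^1(0,T).
\end{equation}
For $\theta>0$ and an absolutely continuous function $K$, define
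\[
w:=\theta e^{K(t)}\jx^2,\qquad\phi:=(1+w)^{-d},\qquad\psi:=w(1+w)^{-d-1}.
\]
Then $0\le\psi\le\phi\le1$, and differentiation gives
\[
\partial_t\phi=-d\,K'\psi,\qquad
\jx|\nabla\phi|+\jx^2|\nabla^2\phi|\le C_0\psi,
\]
where $C_0$ depends only on $d$. We choose $K(t):=C_0\int_0^tm_2\de s$. By
\eqref{eq:m},
\[
\partial_t\phi+L\phi\le C_0m_1\psi .
\]

Apply Lemma \ref{lem:kato} to $\eta_R\phi$. By \eqref{eq:cutoff} and
\eqref{eq:m}, the integrand on its right-hand side is dominated by
$C|u|(m_1+m_2)\phi$. This function is integrable, since
$\phi\le(1+\theta\jx^2)^{-d}\in L^1\cap L^\infty(\R^d)$. Letting $R\to\infty$
along the integers, we get for a.e.\ $t$
\[
\int_{\R^d}|u(t)|\phi(t)\de x\le
C_0\int_0^T\!\!\int_{\R^d}|u|\,m_1\psi\de x\de s .
\]
Finally let $\theta\downarrow0$ along a sequence. Then $\phi\uparrow1$ and
$\psi\to0$ pointwise. Since $|u|m_1\in L^1_{t,x}$, the right-hand side tends to
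zero, and hence $u=0$.
\end{proof}

\begin{rem}
This proof uses \eqref{eq:global} only through \eqref{eq:m}. Uniqueness in
$L^\infty_tL^q_x$ therefore holds under the local assumptions \ref{H1},
\ref{H2} and the growth condition \eqref{eq:m}.
\end{rem}

\end{document}
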